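\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\ol}{\overline}
\newcommand{\tg}{\tilde{g}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the $C^2$-estimate]{A short proof of the
$C^2$-estimate for the $2$-nd Hessian type equation on almost Hermitian
manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the second order estimate of
Chu-Huang-Zhu for the complex $\sigma_2$-equation with gradient dependent
right hand side on a compact almost Hermitian manifold.
\end{abstract}
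\maketitle

\section{Introduction}

The complex Hessian equations
$(\omega+\ddbar\vp)^{k}\wedge\omega^{n-k}=e^{F}\omega^{n}$ interpolate
between the Laplace and the complex Monge-Amp\`ere equations. For $F=F(z)$,
they were solved on compact K\"ahler manifolds by Dinew-Ko{\l}odziej
\cite{DK17}, who relied on the second order estimate of Hou-Ma-Wu
\cite{HMW10}, and on compact Hermitian manifolds by Sz\'ekelyhidi
\cite{Sze18} and Zhang \cite{Zha17}.

Right hand sides that involve $\partial\vp$ occur, with $k=2$, in the work of
Fu-Yau \cite{FY08} on the Strominger system. This leads to the equation
\begin{equation}\label{equation}
\left\{\begin{array}{l}
(\chi(z,\vp)+\ddbar\vp)^{2}\wedge\omega^{n-2}
   =e^{F(z,\partial\vp,\vp)}\omega^{n},\\[1mm]
\chi(z,\vp)+\ddbar\vp\in\Gamma_{2}(M),
\end{array}\right.
\end{equation}
which we consider on an almost Hermitian manifold $(M,\omega,J)$ of real
dimension $2n\geq4$. Here $\chi$ is a real $(1,1)$-form, and $\Gamma_2(M)$
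consists of the real $(1,1)$-forms whose eigenvalues with respect to $\omega$
satisfy $\sigma_1>0$ and $\sigma_2>0$. Our purpose is to give a simpler proof
of the main theorem of \cite{CHZ17}.

\begin{theorem}[Chu-Huang-Zhu]\label{main}
Let $\vp$ be a smooth solution of \eqref{equation} on a compact almost
Hermitian manifold $(M,\omega,J)$, with $\chi(z,\vp)\geq\ve_{0}\omega$ for
some constant $\ve_0>0$. Let $g$ be the associated Riemannian metric and
$\nabla$ its Levi-Civita connection. Then
\[
\sup_{M}|\nabla^{2}\vp|_{g}\leq C,
\]
where $C$ depends only on $\ve_{0}$, $\|\vp\|_{C^{1}}$, $\|F\|_{C^{2}}$,
$\|\chi\|_{C^{2}}$ and $(M,\omega,J)$.
\end{theorem}

The proof in \cite{CHZ17} follows the method of Chu-Tosatti-Weinkove
\cite{CTW19} and differentiates a perturbation of the largest eigenvalue of
$\nabla^2\vp$. It first obtains a partial bound for $\nabla^2\vp$. It then
splits the negative third order term into three parts, the last of which
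requires estimates for the eigenvalues and eigenvectors of the Hessian of
$\log\sigma_2$. Chu-Huang-Zhang \cite{CHZ21} later extended the method of
\cite{CTW19} to general concave operators, with right hand side independent
of $\partial\vp$. For general $k$ and gradient dependent right hand side,
estimates are known on K\"ahler or Hermitian manifolds under further
positivity assumptions on the solution; see Phong-Picard-Zhang \cite{PPZ16},
Dong-Li \cite{DL19} and Dong-Zhang \cite{DZ26}.

Our proof needs none of the steps just listed. We maximize
$e^{\Phi}\nabla^2\vp(V,V)$ over unit vectors $V$, for a suitable weight
$\Phi$. At the maximum, the derivatives $Y_i=\nabla_{e_i}V$ of an extension
of $V$ are at our disposal, where $\{e_i\}$ is a unitary frame diagonalizing
$\chi+\ddbar\vp$. We take
\[
Y_i=\nabla_Ve_i+t_ie_1
\]
with explicit numbers $t_i$. The first summand cancels exactly the third
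order terms caused by the failure of $J$ to be parallel. The second completes
a square with an off-diagonal concavity term. It points along $e_1$, rather
than along $JV$ as in \cite{CTW19,CHZ17}, and for this reason the diagonal
concavity terms are never needed. What remains is one inequality without
third derivatives, and the theorem follows from it with no division into
cases.

Several ingredients are borrowed. Estimating the real Hessian, with a weight
built from $|\nabla\vp|^2$ and $e^{-A\vp}$, comes from \cite{CTW19}, and the
use of the off-diagonal concavity terms goes back to \cite{HMW10}. Varying
the null vector of a nonnegative tensor is the idea behind the maximum
principle of Andrews \cite{And07}; see also \cite[Lemma 5]{BCD17} and
\cite[Lemma 3.2]{TW19}. We absorb the error caused by the gradient dependence
of $F$ as in \cite[Lemma 3.3]{CHZ17}. The contribution of this paper is the
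choice of $Y_i$ and the direct conclusion that it allows. No estimate from
these works is assumed.

Section 2 fixes the notation and the auxiliary function. In Section 3 we
differentiate the equation. In Section 4 we choose $Y_i$ and prove Theorem
\ref{main}.

\section{Preliminaries}

The letter $C$ denotes positive constants depending only on the data in
Theorem \ref{main}, and $O(f)$ denotes a term of absolute value at most $Cf$.
These constants never depend on the parameters $\delta$ and $A$ introduced
below. Tensors are extended complex multilinearly, and all sums are written
out.

\subsection{The $\sigma_2$ operator}
Put $H=\nabla^2\vp$. Let $\{e_i\}_{i=1}^n$ be a local frame of $T^{1,0}M$
with $g(e_i,\ol e_j)=\delta_{ij}$, and write $f_i=e_i(f)$. The components of
$\ddbar\vp$ are $e_i\ol e_j(\vp)-[e_i,\ol e_j]^{(0,1)}(\vp)$, so those of
$\chi+\ddbar\vp$ are
\begin{equation}\label{gtilde}
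\tg_{i\ol j}=\chi_{i\ol j}+H(e_i,\ol e_j)+T_{i\ol j}(\vp),
\qquad T_{i\ol j}=\nabla_{e_i}\ol e_j-[e_i,\ol e_j]^{(0,1)}.
\end{equation}
The vector fields $T_{i\ol i}$ are real. Set $S=\sum_i\tg_{i\ol i}$ and
$\psi=\binom n2e^F$, regarded as a function of $(z,d\vp,\vp)$. Then
$C^{-1}\leq\psi\leq C$, and \eqref{equation} says that
\begin{equation}\label{quadratic}
S^2-\sum_{i,j}|\tg_{i\ol j}|^2=2\psi,\qquad S>0.
\end{equation}

Given a point $x_0$, we choose the frame so that
$\tg_{i\ol j}(x_0)=\eta_i\delta_{ij}$ with $\eta_1\geq\cdots\geq\eta_n$. This
can be done by applying a constant unitary matrix to one of finitely many
fixed frames, so the derivatives of $e_i$ are uniformly bounded. At $x_0$ let
$G_i=\partial\sigma_2/\partial\eta_i=S-\eta_i$. Note that
$\sum_iG_i=(n-1)S$ and $\sum_iG_i\eta_i=2\psi$.

\begin{lemma}\label{ellipticity}
We have $S\geq C^{-1}$ and $\psi/S\leq G_i\leq2S$ for all $i$. Moreover,
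$G_i\geq S/4$ for $i\geq2$.
\end{lemma}

\begin{proof}
By \eqref{quadratic}, $S^2\geq2\psi$ and $|\eta_i|<S$. Hence $0<G_i<2S$ and
$2SG_i\geq S^2-\eta_i^2\geq2\psi$. If $i\geq2$ and $\eta_i>0$, then
$2\eta_i^2\leq\eta_1^2+\eta_i^2<S^2$, so $\eta_i<3S/4$.
\end{proof}

Let $\psi_p\in T_{x_0}M$ be the derivative of $\psi$ with respect to the
variable $d\vp$. For real functions $f$ we define, at $x_0$,
\[
L(f)=\sum_iG_i\nabla^2f(e_i,\ol e_i)+X(f),\qquad
X=\sum_iG_iT_{i\ol i}-\psi_p .
\]
The vector $X$ is real, and $|X|\leq CS$.

\subsection{An auxiliary function}
For constants $0<\delta\leq1\leq A$ to be fixed at the end, let
\[
\Phi=\delta|\nabla\vp|^2+e^{A(\sup_M\vp-\vp)},\qquad
a=Ae^{A(\sup_M\vp-\vp)}\geq A .
\]
Let the function $e^{\Phi}H(\xi,\xi)$ on the unit tangent bundle attain its
maximum at $V\in T_{x_0}M$, and put $\lambda=H(V,V)$. By \eqref{gtilde},
$\operatorname{tr}_gH=2S+O(1)\geq-C$ on $M$, so an upper bound for $H$ gives
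a bound for $|H|$. Thus it is enough to bound $\lambda$ for one uniform
choice of $\delta$ and $A$, and we may assume $\lambda\geq1$.

From now on we compute at $x_0$. There $\lambda$ is the largest eigenvalue of
$H$, so $H(V,\cdot)=\lambda g(V,\cdot)$ and $|H|\leq C\lambda$. Define
\[
r_i=|H(e_i,\cdot)|,\qquad E=\sum_iG_ir_i^2,\qquad R=1+\sum_{i\geq2}r_i .
\]
Since $\eta_i=H(e_i,\ol e_i)+O(1)$ and $G_i=\sum_{k\neq i}\eta_k$, we have
\begin{equation}\label{upper}
S+R\leq C\lambda,\qquad G_1\leq CR,\qquad
G_i-H(e_1,\ol e_1)\leq CR\quad(i\geq2).
\end{equation}
Lemma \ref{ellipticity} and $\lambda^2\leq|H|^2=2\sum_ir_i^2$ give
\begin{equation}\label{lower}
\lambda^2\leq CSE,\qquad SR^2\leq4n(E+S).
\end{equation}

Extend $V$ by parallel transport along the geodesics issuing from $x_0$, and
let $\vp_{VV}$ be the function $H(V,V)$. By the choice of $V$, the tensor
\[
P=wg-H,\qquad\text{where }w=\lambda e^{\Phi(x_0)-\Phi},
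\]
is nonnegative on $M$, and $P(V,V)=0$ at $x_0$.

\begin{lemma}\label{maximum}
For arbitrary $Y_1,\dots,Y_n\in T_{x_0}M\otimes\mathbb C$,
\begin{equation}\label{test}
\begin{split}
\lambda L(\Phi)+L(\vp_{VV})\leq\sum_iG_i\Big\{&\lambda|\Phi_i|^2
 -4\lambda\re\big(\Phi_i\,g(V,\ol Y_i)\big)\\
 &-4\re(\nabla_{e_i}H)(V,\ol Y_i)+2P(Y_i,\ol Y_i)\Big\}.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The function $P(V,V)=w-\vp_{VV}$ has a minimum at $x_0$, so its gradient
vanishes there. Given $\xi,Y\in T_{x_0}M$, transport $Y$ parallelly along the
geodesic $\exp_{x_0}(s\xi)$. The function $s\mapsto P(V+sY,V+sY)$ is
nonnegative and vanishes at $s=0$. Hence
\[
\nabla^2(w-\vp_{VV})(\xi,\xi)+4(\nabla_\xi P)(V,Y)+2P(Y,Y)\geq0 .
\]
Add the inequalities for $(\xi,Y)=(\re e_i,\re Y_i)$ and
$(\xi,Y)=(\im e_i,\im Y_i)$, multiply by $G_i$ and sum over $i$. This gives
\[
L(w-\vp_{VV})+\sum_iG_i\big\{4\re(\nabla_{e_i}P)(V,\ol Y_i)
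 +2P(Y_i,\ol Y_i)\big\}\geq0 .
\]
Now substitute $L(w)=\lambda\sum_iG_i|\Phi_i|^2-\lambda L(\Phi)$ and
$\nabla_{e_i}P=-\lambda\Phi_ig-\nabla_{e_i}H$.
\end{proof}

\section{Lower bounds of $L(\Phi)$ and $L(\vp_{VV})$}

By the Ricci identities, $\nabla H=\nabla^3\vp$ is totally symmetric up to
$O(1)$, and $\nabla^2H=\nabla^4\vp$ is totally symmetric up to $O(\lambda)$.
We use this freely. Let $\xi\in T_{x_0}M$ with $|\xi|\leq C$, and let primes
denote derivatives at $s=0$ along $\exp_{x_0}(s\xi)$. By \eqref{gtilde} and
the chain rule,
\begin{align}
\tg_{i\ol j}'&=(\nabla_\xi H)(e_i,\ol e_j)+H(\xi,T_{i\ol j})
   +O(1+r_i+r_j),\label{first}\\
\tg_{i\ol i}''&=(\nabla^2_{\xi,\xi}H)(e_i,\ol e_i)
   +4\re(\nabla_\xi H)(e_i,\nabla_\xi\ol e_i)
   +(\nabla_\xi H)(\xi,T_{i\ol i})+O(\lambda),\label{second}\\
\psi'&=H(\xi,\psi_p)+O(1),\qquad
\psi''=(\nabla_\xi H)(\xi,\psi_p)+O(\lambda^2).\label{psi}
\end{align}
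Differentiating \eqref{quadratic} once and twice, we get
\begin{align}
\psi'&=SS'-\sum_i\eta_i\tg_{i\ol i}'=\sum_iG_i\tg_{i\ol i}',\label{once}\\
\psi''&=\sum_iG_i\tg_{i\ol i}''+(S')^2-\sum_{i,j}|\tg_{i\ol j}'|^2 .
\label{twice}
\end{align}

\begin{lemma}\label{LPhi}
We have
\[
L(\Phi)\geq\delta E+(\ve_0a-C)S+Aa\sum_iG_i|\vp_i|^2-Ca .
\]
\end{lemma}

\begin{proof}
Take $\xi=\nabla\vp(x_0)$. By \eqref{first}, \eqref{psi} and \eqref{once},
\[
\sum_iG_i(\nabla_\xi H)(e_i,\ol e_i)+H(\xi,X)
 =O\Big(S+\sum_iG_ir_i\Big).
\]
Therefore
\begin{align*}
L(|\nabla\vp|^2)&=2E+2\sum_iG_i(\nabla_{e_i}H)(\ol e_i,\xi)+2H(X,\xi)\\
&\geq2E-CS-C\sum_iG_ir_i\geq E-CS .
\end{align*}
Since $\chi_{i\ol i}\geq\ve_0$, we also have
\[
L(\vp)=\sum_iG_i(\eta_i-\chi_{i\ol i})-d\vp(\psi_p)\leq C-\ve_0S .
\]
Insert both bounds into
$L(\Phi)=\delta L(|\nabla\vp|^2)-aL(\vp)+Aa\sum_iG_i|\vp_i|^2$.
\end{proof}

Next put $Z_i=\nabla_Ve_i$ and $\beta_i=V(\tg_{i\ol1})$. Then $|Z_i|\leq C$,
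and by \eqref{first},
\begin{equation}\label{beta}
(\nabla_{e_i}H)(V,\ol e_1)=\beta_i+O(\lambda).
\end{equation}

\begin{lemma}\label{LV}
We have
\[
L(\vp_{VV})\geq2\sum_{i\geq2}|\beta_i|^2
 -4\sum_iG_i\re(\nabla_{e_i}H)(V,\ol Z_i)-C\lambda^2 .
\]
\end{lemma}

\begin{proof}
Take $\xi=V$. By \eqref{once}, $SS'=\sum_i\eta_i\tg'_{i\ol i}+\psi'$. Since
$S^2=\sum_i\eta_i^2+2\psi$, the Cauchy-Schwarz inequality gives
\[
(S')^2\leq\sum_i|\tg_{i\ol i}'|^2+\frac{(\psi')^2}{2\psi}.
\]
With \eqref{twice} and \eqref{psi}, this yields
\[
\sum_iG_i\tg_{i\ol i}''
\geq\sum_{i\neq j}|\tg_{i\ol j}'|^2+\psi''-\frac{(\psi')^2}{2\psi}
\geq2\sum_{i\geq2}|\beta_i|^2+(\nabla_VH)(V,\psi_p)-C\lambda^2 .
\]
On the other hand, $V$ is parallel along the geodesics from $x_0$, and
$S\leq C\lambda$. So, commuting derivatives and then using \eqref{second},
\begin{align*}
L(\vp_{VV})&=\sum_iG_i(\nabla^2_{V,V}H)(e_i,\ol e_i)+(\nabla_VH)(V,X)
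  +O(\lambda^2)\\
&=\sum_iG_i\big\{\tg_{i\ol i}''-4\re(\nabla_{e_i}H)(V,\ol Z_i)\big\}
  -(\nabla_VH)(V,\psi_p)+O(\lambda^2).
\end{align*}
The lemma follows from the last two displays.
\end{proof}

\section{Cancellation of the third order terms}

\begin{proposition}\label{key}
We have
\[
L(\Phi)\leq C\sum_i\min\{G_i,R\}\,|\Phi_i|^2+C\sum_iG_i|\Phi_i|+C\lambda .
\]
\end{proposition}

\begin{proof}
Let $\theta=g(V,\ol e_1)$. We apply Lemma \ref{maximum} with
\[
Y_i=Z_i+t_ie_1,\qquad t_1=0,\qquad t_i=\theta\,\Phi_i\quad(i\geq2).
\]
For every $i$ we have $|t_i|\leq|\Phi_i|$ and
\begin{align*}
-4\lambda\re\big(\Phi_i\,g(V,\ol Y_i)\big)
 &\leq-4\lambda|t_i|^2+C\lambda|\Phi_i|,\\
2P(Y_i,\ol Y_i)&\leq2\big(\lambda-H(e_1,\ol e_1)\big)|t_i|^2
  +C\lambda(1+|\Phi_i|).
\end{align*}
By \eqref{beta} and $|\beta_i+G_it_i|^2\geq0$, we have for $i\geq2$
\[
-4G_i\re(\nabla_{e_i}H)(V,\ol Y_i-\ol Z_i)
 \leq2|\beta_i|^2+2G_i^2|t_i|^2+C\lambda G_i|\Phi_i|,
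\]
while $Y_1=Z_1$. Insert these three bounds and Lemma \ref{LV} into
\eqref{test}. The terms $\re(\nabla_{e_i}H)(V,\ol Z_i)$ and $|\beta_i|^2$
occur on both sides with the same coefficients, so they cancel. Using
$\sum_iG_i\leq C\lambda$, we are left with
\begin{equation}\label{left}
\begin{split}
\lambda L(\Phi)\leq{}&\sum_{i\geq2}G_i\Big\{\lambda(1-2|\theta|^2)
 +2|\theta|^2\big(G_i-H(e_1,\ol e_1)\big)\Big\}|\Phi_i|^2\\
&+\lambda G_1|\Phi_1|^2+C\lambda\sum_iG_i|\Phi_i|+C\lambda^2 .
\end{split}
\end{equation}
Since $2\sum_k|g(V,e_k)|^2=1$ and $\lambda g(V,e_k)=H(V,e_k)$,
\[
\lambda(1-2|\theta|^2)=2\lambda\sum_{k\geq2}|g(V,e_k)|^2
\leq2\sum_{k\geq2}|H(V,e_k)|\leq2R .
\]
Together with \eqref{upper}, this shows that the expression in braces in
\eqref{left} is at most $CR$. Now divide by $\lambda$. By \eqref{upper}, both
$G_1$ and $G_iR/\lambda$ $(i\geq2)$ are bounded by $C$ times the
corresponding $\min\{G_i,R\}$.
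\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $|\Phi_i|\leq C\delta r_i+a|\vp_i|$. By Young's inequality and the
first inequality in \eqref{lower}, the three terms in Proposition \ref{key}
satisfy
\begin{align*}
C\sum_i\min\{G_i,R\}\,|\Phi_i|^2&\leq C\delta^2E+Ca^2R,\\
C\sum_iG_i|\Phi_i|&\leq\delta^2E+Aa\sum_iG_i|\vp_i|^2
   +C\Big(1+\frac aA\Big)S,\\
C\lambda&\leq\delta^2E+C\delta^{-2}S .
\end{align*}
Comparing with Lemma \ref{LPhi}, and recalling that $a,R\geq1$, we find a
uniform constant $C_0\geq1$, independent of $\delta$ and $A$, such that
\[
(\delta-C_0\delta^2)E
+\Big(\Big(\ve_0-\frac{C_0}{A}\Big)a-\frac{C_0}{\delta^{2}}\Big)S
\leq C_0a^2R .
\]
Fix $\delta=1/(2C_0)$ and $A=1+2(C_0\delta^{-2}+1)/\ve_0$. Then
$C_0/A\leq\ve_0/2$, and since $a\geq A$, the coefficient of $S$ is at least
$1$. Now $\delta$ and $A$ are uniform constants and $a\leq C$, so
\[
E+S\leq CR .
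\]
The second inequality in \eqref{lower} gives $SR^2\leq CR$, that is,
$SR\leq C$. The first one then gives
\[
\lambda^2\leq CSE\leq CSR\leq C .
\]
As noted in Section 2.2, this proves the theorem.
\end{proof}

\end{document}
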